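\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\lara}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A necessary and sufficient Levi condition]{A necessary and sufficient Levi condition for weakly hyperbolic equations with analytic principal part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L30, 35G10; Secondary 32B20}
\keywords{Weakly hyperbolic equations, Levi conditions, Gevrey spaces}

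\begin{document}

\begin{abstract}
We characterise the $C^\infty$ well-posedness of the Cauchy problem for weakly hyperbolic equations whose coefficients depend on time, analytically in the principal part and smoothly in the lower order terms. The order, the space dimension and the multiplicities of the roots are arbitrary. Our condition remains sufficient for bounded lower order terms. When it fails for smooth ones, we determine the Gevrey index at which well-posedness is lost.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
M(t,D_t,D_x)u(t,x)=0, & (t,x)\in[a,b]\times\R^n,\\
D_t^ju(t_0,x)=g_j(x), & j=0,\dots,m-1,
\end{cases}
\end{equation}
where $t_0\in[a,b]$, $m\ge2$, $D=-i\partial$ and
\[
M(t,D_t,D_x)=D_t^m-\sum_{1\le j\le m,\ |\nu|\le j}a_{\nu,j}(t)D_t^{m-j}D_x^\nu .
\]
We always assume that the principal symbol
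\[
P(t,\tau,\xi)=\tau^m-\sum_{1\le j\le m,\ |\nu|=j}a_{\nu,j}(t)\tau^{m-j}\xi^\nu=\prod_{j=1}^m\bigl(\tau-\tau_j(t,\xi)\bigr)
\]
has real analytic coefficients on $[a,b]$, and that its roots $\tau_j$ are real for $t\in[a,b]$, $\xi\in\R^n$. The other coefficients are complex-valued, bounded and measurable.

The $C^\infty$ well-posed problems of this form are known in several special cases. For constant coefficients they were described by Svensson \cite{Sv}, for roots of constant multiplicity by Flaschka and Strang \cite{FS} and Chazarain \cite{Ch}, and for $m=2$, $n=1$ and analytic coefficients by Nishitani \cite{Ni}. Equations without lower order terms were studied by Colombini and Orr\`u \cite{CO} and by Jannelli and Taglialatela \cite{JT}. The condition found in \cite{JT} is sufficient in every dimension and necessary for $n=1$.

Garetto and Ruzhansky \cite{GR} added lower order terms to the theorem of \cite{JT}, under a Levi condition written in terms of the symmetriser. Other sufficient conditions were given in \cite{CT,GR2,GS} for equations of any order, and in \cite{CGOT} for equations of order three. Several of the papers just quoted also allow dependence on $x$ or a non-analytic principal part, which we do not consider.

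The results closest to a characterisation are those of Wakabayashi. For $m=2$ he found sufficient conditions which are also necessary if $n\le2$ or if the principal coefficients are semi-algebraic; see \cite{W1} and the introduction of \cite{W2}. He went on to operators of order three and to operators with double or triple characteristics \cite{W2,W3,W4}. These results concern roots of multiplicity at most three, and we know of no characterisation valid for all $m$ and $n$.

Our purpose is to give one. We introduce a Levi condition which is sufficient for $C^\infty$ well-posedness when the lower order terms are bounded, and is \emph{necessary and sufficient} when they are smooth. There is no restriction on $m$, on $n$ or on the multiplicities, and the discriminant may vanish identically in some or all directions. A one-parameter version of the condition gives the exact Gevrey index of every operator with smooth lower order terms.

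Several ingredients come from earlier work. Wakabayashi used the distance from $t$ to the complex zeros of a discriminant as a weight in Levi conditions. Conjugation by characteristic phases is the form of the Levi condition in \cite{FS,Ch}. Energies made of partial products of the characteristic factors go back to Peyser \cite{Pe}; see also \cite{CO,ST}. The alternation of a Kovalevskian and a hyperbolic energy follows \cite{CJS,JT,GR}. The main new part is the proof of necessity. We rescale the equation near the lowest frequency at which the condition fails by a given amount, and show that the limit polynomial cannot be hyperbolic.

Section \ref{S:pre} recalls the theorem of \cite{GR} and sets up the notation. The results are stated in Section \ref{S:res} and proved in Section \ref{S:proofs}. Section \ref{S:ex} contains examples and a comparison with \cite{GR}.

\section{Preliminaries}\label{S:pre}

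Put $U=(u,D_tu,\dots,D_t^{m-1}u)$. Then \eqref{CP} becomes $D_tU=\cA(t,D_x)U$, where $\cA(t,\xi)$ is the companion matrix of the full symbol $M(t,\tau,\xi)$. Let $X$ be $C^\infty(\R^n)$, $\cD'(\R^n)$ or a Gevrey (Roumieu) class $G^s(\R^n)$, $s>1$. We say that \eqref{CP} is \emph{well-posed in $X$} if, for all data in $X$, the integrated form of this system has a unique solution $U\in C([a,b];X^m)$. Then $u$ is of class $C^{m-1}\cap W^{m,\infty}$ in $t$, and of class $C^m$ if the coefficients are continuous. We write $G^s_0$ for the compactly supported elements of $G^s$, and $\lara{\xi}=(1+|\xi|^2)^{1/2}$.

The standard symmetriser $Q=(q_{ij})$ is defined by
\[
\sum_{i,j=1}^mq_{ij}\,\sigma^{i-1}\sigma'^{\,j-1}=\sum_{l=1}^m\prod_{j\ne l}\Bigl(\sigma-\frac{\tau_j}{\lara{\xi}}\Bigr)\Bigl(\sigma'-\frac{\tau_j}{\lara{\xi}}\Bigr).
\]
Let $\Delta=\det Q=\prod_{j<l}\bigl((\tau_j-\tau_l)/\lara{\xi}\bigr)^2$ and $\widetilde\Delta=\Delta+(\partial_t\Delta)^2/\Delta$. Let $\psi$ be the coefficient of $\lambda^{m-2}$ in $\det(\lambda Q-\partial_tQ)$, and define $b_j(t,\xi)$ by $P-M=\sum_{j=1}^mb_j\lara{\xi}^{m-j}\tau^{j-1}$.

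\begin{thm}[\cite{GR}]\label{thmGR}
Let $M$ be hyperbolic near $[a,b]$, with continuous lower order terms, and let $\Delta(\cdot,\xi)\not\equiv0$ for every $|\xi|\ge1$. Suppose that, for $t\in[a,b]$ and $|\xi|\ge1$,
\begin{align}
|\psi|&\le C\widetilde\Delta,\label{GR1}\\
|q_{im}b_j-\overline{b_i}q_{jm}|&\le C\Delta,\qquad 1\le i,j\le m.\label{GR2}
\end{align}
Then \eqref{CP}, with $t_0=a$, is well-posed in $C^\infty$ and in $\cD'$.
\end{thm}

We now define the weight used in our condition. Fix $0<d_0\le\min(1,b-a)$ such that the coefficients of $P$ extend holomorphically to
\[
\Omega=\{\zeta\in\C:\dist(\zeta,[a,b])<2d_0\},
\]
and let $K=\{\zeta:\dist(\zeta,[a,b])\le d_0\}$. The subdiscriminants
\[
\delta_r=\sum_{\substack{S\subset\{1,\dots,m\}\\|S|=r}}\ \prod_{\substack{j,l\in S\\ j<l}}(\tau_j-\tau_l)^2,\qquad 1\le r\le m,
\]
are polynomials in the coefficients of $P(\zeta,\cdot,\xi)$. For every $\zeta\in\Omega$, the number of distinct roots is the largest $r$ with $\delta_r(\zeta,\xi)\neq0$. For $\xi\ne0$, let $r(\xi)$ be the largest $r$ with $\delta_r(\cdot,\xi)\not\equiv0$, and put
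\begin{gather*}
\Sigma(\xi)=\{\zeta\in K:\delta_{r(\xi)}(\zeta,\xi)=0\},\\
\rho(t,\xi)=\min\{d_0,\dist(t,\Sigma(\xi))\},\qquad \omega(t,\xi)=1/\rho(t,\xi).
\end{gather*}
Thus $\rho$ is the distance, truncated at $d_0$, to the nearest real or complex time at which two different roots collide. It is $1$-Lipschitz in $t$, and $\rho(t,z\xi)=\rho(t,\xi)$ for real $z\ne0$. Note that $\omega\ge1$. We work on the set
\[
\Gamma=\{(t,\xi)\in[a,b]\times(\R^n\setminus0):\rho(t,\xi)>0\},
\]
which omits finitely many $t$ for each $\xi\neq 0$. On $\Gamma$ we label the roots continuously in $t$, for instance in increasing order. They are then analytic in $t$ (Lemma \ref{lemroots}), and nothing below depends on the labelling. When comparing $\xi$ with $z\xi$, we label them so that $\tau_j(t,z\xi)=z\tau_j(t,\xi)$.

\section{Results}\label{S:res}

Let $R=\sum_{p\le m}r_p(t,\xi)D_t^p$ be an ordinary differential operator depending on $\xi$. On $\Gamma$ we define functions $R^{[j,k]}$ by the operator identity
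\begin{equation}\label{conj}
e^{-i\int\tau_jdt}\,R\,e^{i\int\tau_jdt}=\sum_{p=0}^mr_p\,(D_t+\tau_j)^p=\sum_{k=0}^mR^{[j,k]}(t,\xi)D_t^k .
\end{equation}
The coefficients $r_p$ are not differentiated here. For $\mu>0$ we set
\begin{equation}\label{norm}
\|R\|_\mu=\max_{1\le j\le m,\ 0\le k\le m}\ \frac{\mu^k\,|R^{[j,k]}|}{\prod_{l=1}^m(|\tau_j-\tau_l|+\mu)} .
\end{equation}
At each point of $\Gamma$ this is a norm on the vectors $(r_0,\dots,r_m)$, and
\begin{equation}\label{scale}
h^{-m}\|R\|_\mu\le\|R\|_{h\mu}\le h^m\|R\|_\mu,\qquad h\ge1.
\end{equation}

Our \emph{Levi condition} on $M=M(t,D_t,\xi)$ is that $\|M\|_\omega$ be bounded for $|\xi|\ge1$. Equivalently, there is $C>0$ such that
\begin{equation}\label{L}\tag{L}
|M^{[j,k]}(t,\xi)|\le C\rho(t,\xi)^k\,\Bigl|P\Bigl(t,\tau_j(t,\xi)+\frac{i}{\rho(t,\xi)},\xi\Bigr)\Bigr|
\end{equation}
for all $j,k$ and all $(t,\xi)\in\Gamma$ with $|\xi|\ge1$. By \eqref{scale}, this condition does not depend on $d_0$.

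\begin{thm}\label{main}
Let the lower order coefficients of $M$ belong to $C^\infty([a,b])$, and let $t_0\in[a,b]$. The following are equivalent:
\begin{itemize}
\item[(i)] the Cauchy problem \eqref{CP} is well-posed in $C^\infty$;
\item[(ii)] it is well-posed in $\cD'$;
\item[(iii)] it is well-posed in $G^s$ for every $s>1$;
\item[(iv)] the Levi condition \eqref{L} holds.
\end{itemize}
\end{thm}

For sufficiency, no regularity of the lower order terms is needed.

\begin{thm}\label{bounded}
If the lower order coefficients are bounded and measurable, then \eqref{L} implies {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
\end{thm}

We show in Section \ref{S:ex} that Theorem \ref{bounded} strictly contains Theorem \ref{thmGR}. To measure the failure of \eqref{L}, consider for $0\le\theta\le1$ the condition
\begin{equation}\label{Lt}\tag{$\mathrm L_\theta$}
\sup\bigl\{\|M\|_{|\xi|^\theta\omega(t,\xi)}:(t,\xi)\in\Gamma,\ |\xi|\ge1\bigr\}<\infty .
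\end{equation}
For $\theta=0$ this is \eqref{L}. Let $\kappa$ be the infimum of the $\theta$ for which it holds.

\begin{thm}\label{gevrey}
We have $0\le\kappa\le1-1/m$, and \eqref{CP} is well-posed in $G^s$ for $1<s<1/\kappa$. If the lower order coefficients are smooth and \eqref{L} fails, then $\kappa>0$, and for every $s>1/\kappa$ there are data in $G_0^s$ for which \eqref{CP} has no solution in $C([a,b];(\cD')^m)$.
\end{thm}

We make no claim for $s=1/\kappa$. The bound $1/\kappa\ge m/(m-1)$ is Bronshtein's \cite{Br}. Without lower order terms the criterion takes a simple form, which extends the one-dimensional characterisations of \cite{CO,JT} to all dimensions.

\begin{cor}\label{hom}
If $M=P(t,D_t,D_x)$, then \eqref{CP} is well-posed in $C^\infty$ if and only if
\begin{equation}\label{homcond}
\rho\,|\partial_t\tau_j|\le C|\tau_j-\tau_l|\qquad\text{on $\Gamma$, for all $j\ne l$.}
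\end{equation}
\end{cor}

\section{Proofs}\label{S:proofs}

For a solution $v$ of $M(t,D_t,\xi)v=0$ we put $V=(v,D_tv,\dots,D_t^{m-1}v)$. The propagator $\cE$ is defined by $V(t)=\cE(t,t',\xi)V(t')$. Constants $C,c>0$ are independent of $t$, $\xi$ and $\mu$.

\subsection{Two lemmas on analytic functions}

\begin{lem}\label{lemfin}
Let $\mathcal V$ be a finite-dimensional space of holomorphic functions on $\Omega$. There are $N$ and $C$ such that every $g\in\mathcal V\setminus0$ can be written as
\[
g(\zeta)=g_*(\zeta)\prod_{i=1}^{N'}(\zeta-\zeta_i),\qquad N'\le N,\qquad \max_K|g_*|\le C\min_K|g_*|,
\]
with $g_*$ holomorphic on $\Omega$.
\end{lem}

\begin{proof}
By homogeneity and compactness it suffices to treat all $g$ near a given $g_0$ on the unit sphere of $\mathcal V$. Choose $d'\in(d_0,2d_0)$ such that $g_0$ has no zero on the boundary of $K'=\{\dist(\zeta,[a,b])\le d'\}$. For $g$ near $g_0$, the modulus $|g|$ is uniformly bounded above and below on a fixed neighbourhood of $\partial K'$. By Rouch\'e's theorem, $g$ has as many zeros $\zeta_i$ in $K'$ as $g_0$. Dividing them out gives a function $g_*$ without zeros in $K'$, whose modulus is uniformly bounded above and below on $\partial K'$. Now apply the maximum principle to $g_*$ and $1/g_*$.
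\end{proof}

A fixed polynomial in the coefficients of $P(\zeta,\cdot,\xi)$ is a polynomial in $\xi$. As a function of $\zeta$, it therefore stays in a finite-dimensional space when $\xi$ varies. In particular $\Sigma(\xi)$ has at most $N$ points, with $N$ independent of $\xi$.

\begin{lem}\label{lemroots}
For $(t,\xi)\in\Gamma$ and $k\ge0$,
\begin{equation}\label{der}
|\partial_t^k\tau_j|\le C_k\omega^k|\xi|,\qquad |\partial_t^k(\tau_j-\tau_l)|\le C_k\omega^k|\tau_j-\tau_l|.
\end{equation}
Moreover, if $t'\in[a,b]$ and $|t'-t|\le\rho(t,\xi)/2$, then
\begin{equation}\label{harnack}
C^{-1}|(\tau_j-\tau_l)(t,\xi)|\le|(\tau_j-\tau_l)(t',\xi)|\le C|(\tau_j-\tau_l)(t,\xi)|.
\end{equation}
\end{lem}

\begin{proof}
In the disc $|\zeta-t|<\rho$ there are exactly $r(\xi)$ distinct roots. By continuity their multiplicities are locally constant, so each is a simple root of a $\tau$-derivative of $P$. Hence the roots extend holomorphically to the disc. They are $O(|\xi|)$, and Cauchy's inequalities give the first estimate.

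The function $f=\tau_j-\tau_l$ vanishes either identically or nowhere in the disc, and we may assume the latter. It is a root of the monic polynomial
\[
\prod_{i\ne i'}(X-\tau_i+\tau_{i'})=\sum_{k=0}^de_k(\zeta,\xi)X^k,\qquad d=m(m-1).
\]
Apply Lemma \ref{lemfin} to those $e_k(\cdot,\xi)$ which are not identically zero. This produces a bounded number of points $\zeta_i$. There is a circle $\gamma$ with centre $t$ and radius in $[\rho/2,3\rho/4]$ whose distance from all of them is at least $c\rho$. On $\gamma$, each $\log|\zeta-\zeta_i|$ has oscillation at most $C$. The same is then true of each $\log|e_k|$ with $e_k\not\equiv0$.

At any point of $\gamma$, the moduli of the two largest terms in $\sum e_kf^k=0$ are non-zero and within a factor $d$ of each other. So $\log|f|$ is within $\log d$ of $(k-k')^{-1}\log|e_{k'}/e_k|$ for some $k\ne k'$. The connected set $\log|f|(\gamma)$ is thus covered by at most $(d+1)^2$ intervals of bounded length. Hence $\max_\gamma|f|\le C\min_\gamma|f|$. By the maximum principle for $f$ and $1/f$, all values of $|f|$ inside $\gamma$ are comparable. This gives \eqref{harnack} and, by Cauchy's inequalities, the second estimate in \eqref{der}.
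\end{proof}

\subsection{Products of first order factors}

By Leibniz' rule, the coefficient of $D_t^k$ in $(D_t+f_1)\cdots(D_t+f_p)$ is a universal linear combination of the products
\begin{equation}\label{leib}
\prod_{i\in H}D_t^{\alpha_i}f_i,\qquad H\subset\{1,\dots,p\},\quad |H|+|\alpha|+k=p.
\end{equation}
The terms with $\alpha=0$ add up to the coefficient of $\sigma^k$ in $\prod(\sigma+f_i)$.

A \emph{word} is a possibly empty sequence $J=(l_1,\dots,l_p)$ of distinct elements of $\{1,\dots,m\}$. We put $|J|=p$ and
\[
\Pi_J=(D_t-\tau_{l_1})\cdots(D_t-\tau_{l_p}),\qquad\pi_J(\tau)=\prod_{l\in J}(\tau-\tau_l).
\]

\begin{lem}\label{lembasic}
Let $(t,\xi)\in\Gamma$ and $\mu\ge\omega$.
\begin{itemize}
\item[(i)] The function $z\mapsto M^{[j,k]}(t,z\xi)$, $z\in\R\setminus0$, is a polynomial of degree at most $m-k$. Its coefficient of $z^{m-k}$ is $\partial_\tau^kP(t,\tau_j,\xi)/k!$. Moreover,
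\begin{equation}\label{crude}
\|M\|_\mu\le1+C\max_{1\le p\le m}\frac{\omega(\omega+|\xi|)^{p-1}}{\mu^p}.
\end{equation}
\item[(ii)] For every word $J$,
\begin{equation}\label{comm}
\mu^k\Bigl|\Pi_J^{[j,k]}-\frac{\pi_J^{(k)}(\tau_j)}{k!}\Bigr|\le C\frac\omega\mu\prod_{l\in J}(|\tau_j-\tau_l|+\mu),
\end{equation}
and consequently
\begin{equation}\label{prod}
\mu^{m-|J|}\|\Pi_J\|_\mu\le1+C\omega/\mu .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Expanding $\pi_J(\tau_j+\mu\sigma)$ in powers of $\sigma$ shows that
\begin{equation}\label{triv}
\mu^k|\pi_J^{(k)}(\tau_j)|/k!\le\prod_{l\in J}(|\tau_j-\tau_l|+\mu).
\end{equation}

(i) Apply \eqref{leib} to $(D_t+\tau_j)^m$ and to each $a_{\nu,i}\xi^\nu(D_t+\tau_j)^{m-i}$. Each resulting term of $M^{[j,k]}$ is homogeneous in $\xi$ of some degree $e\le m-k$. By \eqref{der} and $\omega\ge1$, it is $O(|\xi|^e\omega^{m-k-e})$. The terms with $e=m-k$ are those from the principal part with $\alpha=0$, and their sum is $\partial_\tau^kP(t,\tau_j,\xi)/k!$. With \eqref{triv} for $|J|=m$, this gives \eqref{crude}.

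(ii) Apply \eqref{leib} with $f_i=\tau_j-\tau_{l_i}$. By \eqref{der}, a term with $\alpha\ne0$, multiplied by $\mu^k$, is at most
\[
C\mu^k\omega^{|\alpha|}\prod_{i\in H}|f_i|\le C\frac\omega\mu\,\mu^{|J|-|H|}\prod_{i\in H}|f_i|.
\]
This proves \eqref{comm}, and \eqref{prod} follows from \eqref{triv}.
\end{proof}

Next we group the roots into clusters. Let $A,B\ge1$. A partition of $\{1,\dots,m\}$ into blocks is an \emph{$(A,B)$-partition at $(t,\xi,\mu)$} if $\mu\ge B\omega$ and
\[
\begin{aligned}
|\tau_j-\tau_l|&\le A\mu&&\text{for $j,l$ in the same block,}\\
|\tau_j-\tau_l|&\ge B\mu&&\text{for $j,l$ in different blocks.}
\end{aligned}
\]
For a block $S=\{j_1<\dots<j_{|S|}\}$ put
\[
\tau_S=\tau_{j_1},\qquad\lambda_l=\frac{\tau_l-\tau_S}{\mu}\quad(l\in S),\qquad g_S=\prod_{l\notin S}(\tau_S-\tau_l).
\]
For $0\le k\le|S|$, with the complement $S^c$ written in increasing order, put
\[
N_{S,k}(\sigma)=\prod_{i=1}^k(\sigma-\lambda_{j_i}),\qquad G_{S,k}=\mu^{|S|-k}(D_t-\tau_{j_k})\cdots(D_t-\tau_{j_1})\Pi_{S^c}.
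\]
Each $G_{S,k}$ has the form $\mu^{m-|J|}\Pi_J$. To an operator $R$ of order at most $m$ we attach the polynomials
\[
\ell_S(R)=\frac1{\mu^{|S|}g_S}\sum_{k<|S|}R^{[j_1,k]}(\mu\sigma)^k .
\]
We regard $\ell(R)=(\ell_S(R))_S$ as a vector in $\C^m$. By \eqref{norm},
\begin{equation}\label{ellnorm}
|\ell(R)|\le C_A\|R\|_\mu .
\end{equation}

In the next two lemmas, an equality of operators means equality of their coefficients at the given point $(t,\xi)$.

\begin{lem}\label{lemcluster}
For an $(A,B)$-partition the following hold, with constants depending on $A$ but not on $B$.
\begin{itemize}
\item[(i)] If $k<|S|$, then $\ell_S(G_{S,k})=N_{S,k}+O(1/B)$, and $\ell_{S'}(G_{S,k})=O(1/B)$ for $S'\ne S$. If $|J|=m$, then $\ell_S(\Pi_J)=N_{S,|S|}-\sigma^{|S|}+O(1/B)$.
\item[(ii)] There is $B_0(A)$ such that, for $B\ge B_0(A)$, every $R$ of order less than $m$ has a unique expansion $R=\sum_S\sum_{k<|S|}c_{S,k}G_{S,k}$. Its coefficients satisfy
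\[
|c_{S,k}|\le C|\ell(R)|,\qquad\sum_{k<|S|}c_{S,k}N_{S,k}=\ell_S(R)+O(|\ell(R)|/B).
\]
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{comm}, the polynomial $\ell_{S'}(\mu^{m-|J|}\Pi_J)$ differs by $O(\omega/\mu)=O(1/B)$ from the part of degree less than $|S'|$ of
\begin{multline}\label{local}
\frac{\mu^{m-|J|}\pi_J(\tau_{S'}+\mu\sigma)}{\mu^{|S'|}g_{S'}}\\
=\prod_{l\in J\cap S'}(\sigma-\lambda_l)\prod_{l\in J\setminus S'}\Bigl(1+\frac{\mu\sigma}{\tau_{S'}-\tau_l}\Bigr)\prod_{l\notin J\cup S'}\frac{\mu}{\tau_{S'}-\tau_l}.
\end{multline}
The first product has bounded coefficients, and the second is $1+O(1/B)$. The third equals $1$ if $J\cup S'=\{1,\dots,m\}$ and is $O(1/B)$ otherwise. This proves (i).

The polynomial $N_{S,k}$ is monic of degree $k$ and has bounded coefficients. By (i), the matrix of the $m$ vectors $\ell(G_{S,k})$, $k<|S|$, is therefore a bounded unitriangular matrix plus $O(1/B)$. For large $B$ it has a bounded inverse. Hence these $m$ operators form a basis of the $m$-dimensional space of operators of order less than $m$. Applying $\ell$ to the expansion of $R$ gives (ii).
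\end{proof}

\begin{lem}\label{lemdec}
Let $(t,\xi)\in\Gamma$ and $\mu\ge\omega$. Every $R$ of order less than $m$ can be written as
\[
R=\sum_{|J|<m}c_J\,\mu^{m-|J|}\Pi_J,\qquad|c_J|\le C\|R\|_\mu .
\]
\end{lem}

\begin{proof}
Let $B=\max(B_0(1),3)$. One of the intervals $(B^i\mu,B^{i+1}\mu)$, $1\le i\le m^2$, contains none of the numbers $|\tau_j-\tau_l|$. Put $\mu'=B^i\mu$ for this $i$. Since $B>2$, the relation $|\tau_j-\tau_l|\le\mu'$ is transitive. Its classes form a $(1,B)$-partition at $(t,\xi,\mu')$. As $\mu'/\mu$ is bounded, the claim follows from Lemma \ref{lemcluster}(ii), \eqref{ellnorm} and \eqref{scale}.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{upper}
If \eqref{Lt} holds for some $\theta\in[0,1]$, then
\[
\|\cE(t,t',\xi)\|\le\exp\bigl(C\lara{\xi}^\theta\log(2+|\xi|)\bigr),\qquad t,t'\in[a,b],\ \xi\in\R^n.
\]
\end{proposition}

\begin{proof}
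Let $M(t,D_t,\xi)v=0$.

\emph{The Kovalevskian energy.} For every $\xi$, real or complex, the function $E_{\rm kov}=\sum_{l<m}\lara{\xi}^{2(m-1-l)}|D_t^lv|^2$ satisfies
\begin{equation}\label{kov}
|\partial_tE_{\rm kov}|\le C\lara{\xi}E_{\rm kov}.
\end{equation}
We may therefore assume $|\xi|>1/d_0$. The set $Z=\{t\in[a,b]:\rho(t,\xi)<1/|\xi|\}$ is a union of at most $N$ intervals of length at most $2/|\xi|$. On each component of $Z$, the energy $E_{\rm kov}$ changes by a bounded factor.

\emph{The hyperbolic energy.} The set $[a,b]\setminus Z$ consists of at most $N+1$ intervals. On it $\omega\le|\xi|$, and
\begin{equation}\label{log}
\int_{[a,b]\setminus Z}\omega\,dt\le C+\sum_{\zeta\in\Sigma(\xi)}\int_a^b\min\Bigl(|\xi|,\frac1{|t-\operatorname{Re}\zeta|}\Bigr)dt\le C\log(2+|\xi|).
\end{equation}
On this set let $\mu=|\xi|^\theta\omega(t,\xi)$ and
\[
E=\sum_{|J|<m}\mu^{2(m-1-|J|)}|\Pi_Jv|^2 .
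\]
For each $J$ choose $j\notin J$, and let $J'=(j,J)$. Since $\tau_j$ is real,
\[
\bigl|\partial_t|\Pi_Jv|^2\bigr|\le2|\Pi_{J'}v|\,|\Pi_Jv| .
\]
We claim that $\mu^{m-1-|J|}|\Pi_{J'}v|\le C\mu\sqrt E$. This is clear if $|J'|<m$. If $|J'|=m$, then $\Pi_{J'}v=(\Pi_{J'}-M)v$. The operator $\Pi_{J'}-M$ has order less than $m$, and $\|\Pi_{J'}-M\|_\mu\le C$ by \eqref{prod} and \eqref{Lt}. So the claim follows from Lemma \ref{lemdec}. Since $|\partial_t\mu|/\mu\le\omega\le\mu$, we obtain
\begin{equation}\label{hyp}
|\partial_tE|\le C\mu E\qquad\text{almost everywhere.}
\end{equation}
By \eqref{log}, $E$ changes by a factor at most $\exp(C|\xi|^\theta\log(2+|\xi|))$ on each interval.

On $[a,b]\setminus Z$ we have $1\le\mu\le|\xi|^2$, and the $\Pi_J$ are monic with coefficients $O(|\xi|^m)$. The vector $(\Pi_{(1,\dots,p)}v)_{0\le p<m}$ is obtained from $V$ by a unitriangular matrix. Hence $E$, like $E_{\rm kov}$, is comparable with $|V|^2$ up to a fixed power of $\lara{\xi}$. We switch between the two energies a bounded number of times, so the proposition follows.
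\end{proof}

\subsection{Exponentially growing solutions}

The next lemma is a form of the classical stability of exponential dichotomies under perturbations with small integrals; see \cite{Co}.

\begin{lem}\label{lemgrowth}
Let $T$ be a constant $m\times m$ matrix with a non-real eigenvalue, and let $C_0>0$. There are $\eps,c>0$ with the following property. Let $H$ be a continuous matrix function on $[0,L]$ such that $\|H\|\le C_0$ and $\|\int_y^{y'}H\|\le\eps$ whenever $|y-y'|\le1$. Then the propagator of $D_yY=(T+H)Y$ between some two points of $[0,L]$ has norm at least $ce^{cL}$.
\end{lem}

\begin{proof}
Reversing $y$ if necessary, we may assume that $e^{iT}$ has spectral radius greater than $1$. Write the propagator from $k$ to $k+y$, $0\le y\le1$, as $e^{iyT}+X(y)$. Then
\[
X(y)=i\int_0^y(T+H(k+y'))X(y')\,dy'+i\int_0^yH(k+y')e^{iy'T}dy'.
\]
The last integral is $O(\eps)$ by an integration by parts. Gronwall's lemma gives $X(1)=O(\eps)$.

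Split $\C^m=F_+\oplus F_-$, where $F_+$ is the sum of the generalised eigenspaces of $e^{iT}$ for the eigenvalues of maximal modulus and $F_-$ is the sum of the others. There are norms on $F_\pm$ and numbers $\alpha>\beta>1$ such that $|e^{iT}f|\ge\alpha|f|$ on $F_+$ and $|e^{iT}f|\le\beta|f|$ on $F_-$. If $|f_-|\le|f_+|$ and $f'=(e^{iT}+X(1))f$, then for small $\eps$
\[
|f'_+|\ge(\alpha-C\eps)|f_+|\ge(\beta+C\eps)|f_+|\ge|f'_-|.
\]
Starting from a vector in $F_+$ and iterating $\lfloor L\rfloor$ times proves the lemma.
\end{proof}

\begin{proposition}\label{lower}
Let the lower order coefficients be smooth, and let $0<\theta_0<\theta\le1$. If
\begin{equation}\label{growth}
\|\cE(t,t',\xi)\|\le\exp(C\lara{\xi}^{\theta_0}),\qquad t,t'\in[a,b],\ \xi\in\R^n,
\end{equation}
then \eqref{Lt} holds.
\end{proposition}

\begin{proof}
Suppose that \eqref{Lt} fails.

\emph{Step 1: the lowest bad frequency.} By \eqref{scale}, for each integer $h\ge1$ the set
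\[
\{(t,\xi)\in\Gamma:|\xi|\ge1,\ \|M\|_{h|\xi|^\theta\omega(t,\xi)}\ge2\}
\]
is non-empty. Choose a point $(t_h,\xi_h)$ in it such that $|\xi_h|$ is less than twice the infimum of $|\xi|$ over the set. Put $\rho_h=\rho(t_h,\xi_h)$ and $\mu_h=h|\xi_h|^\theta/\rho_h$. Then
\begin{equation}\label{bad}
\|M\|_{\mu_h}\ge2\qquad\text{at }(t_h,\xi_h),
\end{equation}
whereas for $(t,\xi_h)\in\Gamma$ and real $z$ with $1/|\xi_h|\le|z|\le1/2$,
\begin{equation}\label{good}
\|M\|_{h|z\xi_h|^\theta\omega(t,\xi_h)}<2\qquad\text{at }(t,z\xi_h).
\end{equation}
If $\mu_h\ge|\xi_h|$, then \eqref{crude} gives $\|M\|_{\mu_h}\le1+C/h$. So for large $h$,
\begin{equation}\label{sizes}
h\le h/\rho_h\le\mu_h<|\xi_h| .
\end{equation}

Pass to a subsequence along which every quotient $(\tau_j-\tau_l)(t_h,\xi_h)/\mu_h$ converges in $[-\infty,\infty]$. Put $j$ and $l$ in the same block when the limit is finite. Let $\lambda_l^\infty$ be the limit of $\lambda_l$ at $(t_h,\xi_h,\mu_h)$, and set
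\[
N^z_{S,k}(\sigma)=\prod_{i=1}^k(\sigma-z\lambda^\infty_{j_i}).
\]
Let $I_h\subset[a,b]$ be an interval of length $\rho_h/2$ with $t_h$ as an endpoint. On $I_h$ we have $\rho_h/2\le\rho(t,\xi_h)\le3\rho_h/2$. By \eqref{harnack}, for each fixed $z\ne0$ our partition is an $(A,B_h)$-partition at $(t,z\xi_h,\mu_h)$ for all $t\in I_h$ and large $h$. Here $A$ and $B_h$ may depend on $z$, and $B_h\to\infty$.

\emph{Step 2: the limit polynomials.} For $k<|S|$, the coefficient of $\sigma^k$ in $\ell_S(M)$ at $(t,z\xi_h,\mu_h)$ is
\begin{equation}\label{beta}
\beta^h_{S,k}(t,z)=\frac{\mu_h^{k-|S|}M^{[j_1,k]}(t,z\xi_h)}{z^{m-|S|}\,g_S(t,\xi_h)} .
\end{equation}
By Lemma \ref{lembasic}(i), it is a linear combination of the powers $z^p$ with $|S|-m\le p\le|S|-k$. On $I_h$ the parameter of the norm in \eqref{good} is comparable with $|z|^\theta\mu_h$. So for $0<|z|\le1/2$, $t\in I_h$ and $h\ge h(z)$,
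\begin{equation}\label{smallz}
\begin{split}
|\beta^h_{S,k}(t,z)|&\le C|z|^{-k\theta}(|z|+|z|^\theta)^{|S|}\prod_{l\notin S}\Bigl(1+\frac{|z|^{\theta-1}\mu_h}{|(\tau_S-\tau_l)(t,\xi_h)|}\Bigr)\\
&\le C'|z|^{\theta(|S|-k)},
\end{split}
\end{equation}
where $C'$ does not depend on $z$. Using $m+1$ fixed values of $z$, we see that the coefficients of the Laurent polynomial $\beta^h_{S,k}(t,\cdot)$ are bounded, uniformly for large $h$ and $t\in I_h$.

Along a further subsequence, $\beta^h_{S,k}(t_h,\cdot)$ converges coefficientwise to some $\beta_{S,k}$. By \eqref{smallz}, $\beta_{S,k}(z)\to0$ as $z\to0$. Thus $\beta_{S,k}$ is a polynomial of degree at most $|S|-k$ with $\beta_{S,k}(0)=0$. By Lemma \ref{lembasic}(i) and \eqref{local} with $|J|=m$, its coefficient of $z^{|S|-k}$ equals the coefficient of $\sigma^k$ in $N^1_{S,|S|}$. Define
\[
q_S(\sigma,z)=\sigma^{|S|}+\sum_{k<|S|}\beta_{S,k}(z)\sigma^k .
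\]

\emph{Step 3: for some block $S$ and some real $z\ne0$, the polynomial $q_S(\cdot,z)$ has a non-real root.} Suppose not. We use the classical argument on the order of vanishing of a hyperbolic polynomial. The sum of the squares of the roots of $q_S(\cdot,z)$ is a polynomial in $z$. It is non-negative on $\R$ and vanishes at $0$, so it is $O(z^2)$ as $z\to0$. The roots, being real, are then $O(|z|)$, and so $\beta_{S,k}(z)=O(|z|^{|S|-k})$. Hence $\beta_{S,k}$ is a multiple of $z^{|S|-k}$, and Step 2 gives $q_S(\cdot,1)=N^1_{S,|S|}$ for every $S$.

Let $|J|=m$. By Lemma \ref{lemcluster}(i), we now have $\ell(M-\Pi_J)\to0$ at $(t_h,\xi_h,\mu_h)$. Lemma \ref{lemcluster}(ii) and \eqref{prod} give $\|M-\Pi_J\|_{\mu_h}\to0$. Using \eqref{prod} again, we get $\limsup\|M\|_{\mu_h}\le1$. This contradicts \eqref{bad} and proves the claim.

From now on $z$ is fixed as in this claim, and constants may depend on it. The quantities $\tau_S$, $\lambda_l$, $G_{S,k}$ and $\ell$ are taken at $(t,z\xi_h,\mu_h)$.

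\emph{Step 4: freezing the coefficients.} Let $I'_h\subset I_h$ be the interval of length $\rho_h|\xi_h|^{\theta_0-\theta}$ with endpoint $t_h$. We claim that
\begin{equation}\label{freeze}
\lambda_l\to z\lambda_l^\infty,\qquad\beta^h_{S,k}(t,z)\to\beta_{S,k}(z),\qquad\text{uniformly on }I'_h .
\end{equation}
The first statement holds because $|\partial_t\lambda_l|\le C/\rho_h$ on $I_h$, by \eqref{der}.

For the second, let $f(t)=\beta^h_{S,k}(t,z)$, which is uniformly bounded on $I_h$ by Step 2. By \eqref{leib}, \eqref{der}, \eqref{sizes} and the smoothness of the coefficients, for every $p$ we have on $I_h$
\[
|(\rho_h\partial_t)^pM^{[j_1,k]}|\le C_p|\xi_h|^m,\qquad|(\rho_h\partial_t)^pg_S^{-1}|\le C_p|g_S|^{-1}\le C_p .
\]
Hence $|(\rho_h\partial_t)^pf|\le C_p|\xi_h|^m$, with an exponent independent of $p$. On a unit interval, the Landau--Kolmogorov inequality reads
\[
\|\phi'\|_\infty\le C_p\bigl(\|\phi\|_\infty+\|\phi\|_\infty^{1-1/p}\|\phi^{(p)}\|_\infty^{1/p}\bigr).
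\]
After rescaling $I_h$, it gives $|\rho_h\partial_tf|\le C_p|\xi_h|^{m/p}$. Taking $m/p<\theta-\theta_0$ proves \eqref{freeze}.

\emph{Step 5: growth.} Let $M(t,D_t,z\xi_h)v=0$ and $W_{S,k}=G_{S,k}v$. For $k<|S|$,
\begin{equation}\label{sys1}
\mu_h^{-1}(D_t-\tau_S)W_{S,k}=\lambda_{j_{k+1}}W_{S,k}+W_{S,k+1}.
\end{equation}
Also $W_{S,|S|}=(G_{S,|S|}-M)v$, and $G_{S,|S|}-M$ has order less than $m$. By Lemma \ref{lemcluster} and \eqref{freeze}, uniformly on $I_h'$,
\begin{equation}\label{sys2}
W_{S,|S|}=\sum_{S'}\sum_{k<|S'|}\bigl(c_{S',k}+o(1)\bigr)W_{S',k},
\end{equation}
where the constants $c_{S',k}$ are determined by
\begin{equation}\label{sys3}
\sum_{k<|S'|}c_{S',k}N^z_{S',k}=N^z_{S',|S'|}-q_{S'}(\cdot,z).
\end{equation}

Put $\Phi_S=\int_{t_h}^t\tau_S\,dt'$ and $Y=(e^{-i\Phi_S}W_{S,k})_{S,\,k<|S|}$. As $t$ runs through $I'_h$, the variable $y=\mu_h(t-t_h)$ runs through an interval of length $L_h=h|\xi_h|^{\theta_0}$. Equations \eqref{sys1} and \eqref{sys2} become
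\[
D_yY=(T+H_h(y))Y .
\]
Here $T$ is constant and block diagonal. Its block $T_S$ acts on $(f_k)_{k<|S|}$ by
\[
(T_Sf)_k=z\lambda^\infty_{j_{k+1}}f_k+f_{k+1},\qquad\text{where } f_{|S|}:=\sum_{k<|S|}c_{S,k}f_k .
\]
If $q_S(\sigma,z)=0$, then \eqref{sys3} shows that $(N^z_{S,k}(\sigma))_{k<|S|}$ is an eigenvector of $T_S$ with eigenvalue $\sigma$; it is non-zero because $N^z_{S,0}=1$. By Step 3, $T$ has a non-real eigenvalue.

Up to a uniform $o(1)$, each entry of $H_h$ is either zero or a constant multiple of $e^{i\Psi}$, where $\Psi=\Phi_{S'}-\Phi_S$ and $S'\ne S$. We have $|\partial_y\Psi|\ge B_h$, and $|\partial_y^2\Psi|\le C|\partial_y\Psi|$ by \eqref{der}. An integration by parts gives $\int_y^{y'}e^{i\Psi}=O(1/B_h)$ for $|y-y'|\le1$. So Lemma \ref{lemgrowth} applies for large $h$.

Finally, by \eqref{leib}, \eqref{der} and \eqref{sizes}, the coefficients of $G_{S,k}$ and the vectors $\ell(D_t^p)$, $p<m$, are $O(|\xi_h|^m)$. By Lemma \ref{lemcluster}(ii), the linear map $V\mapsto Y$ and its inverse therefore have norm $O(|\xi_h|^m)$. We conclude that
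\[
\sup_{t,t'\in[a,b]}\|\cE(t,t',z\xi_h)\|\ge c|\xi_h|^{-2m}\exp(ch|\xi_h|^{\theta_0}).
\]
For large $h$ this contradicts \eqref{growth}.
\end{proof}

\subsection{Removing an arbitrarily small loss}

To reach $\theta=0$ we use the globally subanalytic sets, that is, the sets definable in the structure $\R_{\rm an}$. We call them \emph{definable}, and we call a map definable if its graph is. We need the following facts; see \cite{vdD,vdDM}.
\begin{itemize}
\item[(D1)] Semi-algebraic sets are definable. So is the restriction of a real analytic function to a compact semi-algebraic subset of its domain. A set described in terms of definable sets by a first order formula is definable.
\item[(D2)] A definable family of non-empty sets has a definable selection.
\item[(D3)] A definable function $f:(0,1)\to\R$ has, for small $y>0$, a convergent expansion $f(y)=\sum_{i\ge i_0}c_iy^{i/p}$, with $i_0\in\mathbb Z$ and $p\in\mathbb N$.
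\end{itemize}

\begin{lem}\label{lemdef}
Let $F:[a,b]\times\R^n\to\C^d$ be definable, and let $\mathbf a\in C^\infty([a,b];\C^d)$. If $|F(t,\xi)\cdot\mathbf a(t)|\le C_\eps\lara{\xi}^\eps$ for every $\eps>0$, then $F(t,\xi)\cdot\mathbf a(t)$ is bounded.
\end{lem}

\begin{proof}
Let $X_t$ be the space of all $w\in\C^d$ with $\sup_\xi|F(t,\xi)\cdot w|<\infty$. For fixed $t$, the function $y\mapsto\sup_{|\xi|\le1/y}|F(t,\xi)\cdot\mathbf a(t)|$ is definable and is $O(y^{-\eps})$ for every $\eps>0$. By (D3) it is bounded as $y\to0$. Thus $\mathbf a(t)\in X_t$.

The restrictions to $X_t$ of the functionals $F(t,\xi)$, $\xi\in\R^n$, form a bounded subset of the dual of $X_t$. Choose among them a basis of their span whose determinant, in modulus, is at least half the supremum over all such choices. Cramer's rule shows that there are $\xi^1,\dots,\xi^d\in\R^n$, possibly with repetitions, such that
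\begin{equation}\label{cramer}
|F(t,\xi)\cdot w|\le2\sum_{i=1}^d|F(t,\xi^i)\cdot w|\qquad\text{for all }\xi\in\R^n,\ w\in X_t .
\end{equation}
This is a first order condition on $(t,\xi^1,\dots,\xi^d)$ which does not involve $\mathbf a$. By (D1) and (D2), we may take the $\xi^i=\xi^i(t)$ to be definable.

It remains to bound $f_i(t)=F(t,\xi^i(t))\cdot\mathbf a(t)$. By compactness it is enough to do so on each side of a given $t_*\in[a,b]$. Put $y=|t-t_*|$. By (D3), $\xi^i(t)=O(y^{-C})$, so the hypothesis gives $f_i=O(y^{-\eps})$ for every $\eps>0$. On the other hand, (D3) for $F(t,\xi^i(t))$ and Taylor's formula for $\mathbf a$ show that $f_i$ is a finite linear combination of negative powers of $y$, plus a bounded function. The negative powers must be absent, so $f_i$ is bounded near $t_*$.
\end{proof}

\begin{proposition}\label{noloss}
If the lower order coefficients are smooth and $\kappa=0$, then \eqref{L} holds.
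\end{proposition}

\begin{proof}
By \eqref{scale}, $\|M\|_\omega\le|\xi|^{m\theta}\|M\|_{|\xi|^\theta\omega}$ for $|\xi|\ge1$. Since $\kappa=0$, we get $\|M\|_\omega\le C_\eps|\xi|^\eps$ for every $\eps>0$.

Let $\mathbf a(t)$ be the vector of all coefficients of $M$, including the leading one. For fixed $j,k$ we can write
\[
\frac{\omega^kM^{[j,k]}}{\prod_l(|\tau_j-\tau_l|+\omega)}=F(t,\xi)\cdot\mathbf a(t).
\]
Here $F$ is a semi-algebraic function of $\xi$, of $\rho$, and of the increasingly ordered roots and finitely many of their $t$-derivatives. The coefficients of $P$, restricted to $K$, are definable. By (D1), so are $r(\xi)$, $\rho$, $\Gamma$, the ordered roots and their derivatives. Extend $F$ by zero outside $\Gamma\cap\{|\xi|\ge1\}$ and apply Lemma \ref{lemdef}.
\end{proof}

\subsection{Well-posedness of the Cauchy problem \eqref{CP}}

For $|\xi|\ge1$ we have $\omega+|\xi|\le2\omega|\xi|$. Hence \eqref{crude} shows that \eqref{Lt} always holds with $\theta=1-1/m$. In particular $\kappa\le1-1/m$.

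\begin{lem}\label{lemPDE}
\leavevmode
\begin{itemize}
\item[(i)] A solution $U\in C([a,b];(\cD')^m)$ is determined by $U(t_0)$, and $\supp U(t)$ lies within a fixed distance of $\supp U(t_0)$.
\item[(ii)] Let $s>1$. If such a solution exists for all data in $G^s_0$, then \eqref{growth} holds with $\theta_0=1/s$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We use Holmgren's duality argument. Fix $1<s_0<m/(m-1)$, $t\in[a,b]$ and $\varphi\in(G_0^{s_0})^m$. Put $\Phi(t')=\cE(t,t',-D_x)^T\varphi$. By \eqref{kov}, $\cE$ is entire in $\xi$ and $\|\cE\|\le Ce^{C|\xi|}$. By Proposition \ref{upper} with $\theta=1-1/m$, the Fourier transform of $\Phi(t')$ is rapidly decreasing on $\R^n$, uniformly in $t'$.

Split $\varphi$ into Gevrey pieces supported in unit balls and apply the Paley--Wiener theorem. It follows that $\Phi(t')$ is smooth and supported within a fixed distance of $\supp\varphi$. Since $D_{t'}\Phi=-\cA(t',-D_x)^T\Phi$, the Lipschitz function $\lara{U(t'),\Phi(t')}$ has derivative zero almost everywhere. So $\lara{U(t),\varphi}=\lara{U(t_0),\Phi(t_0)}$. Both claims follow, because Gevrey test functions are dense in $C_0^\infty$ of any open set.

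(ii) Take a real, even, non-zero $\phi\in G_0^s$, and let
\[
\chi=(\phi*\phi)\,\mathcal F^{-1}\bigl(e^{-|\xi|^{1/s}}\bigr)\in G_0^s .
\]
Then $\widehat\chi(\xi)=c\int\widehat\phi(\eta)^2e^{-|\xi-\eta|^{1/s}}d\eta\ge c'e^{-|\xi|^{1/s}}$. Let $U(t_0)$ be $\chi$ times a coordinate vector. By (i), the $U(t)$ are supported in a fixed compact set, so $\widehat U(t,\xi)=\cE(t,t_0,\xi)\widehat U(t_0,\xi)$. By the Banach--Steinhaus theorem, $|\widehat U(t,\xi)|\le C\lara{\xi}^C$ uniformly in $t$. Hence $\|\cE(t,t_0,\xi)\|\le\exp(C\lara{\xi}^{1/s})$.

The trace of $\cA$ is $\sum_j\tau_j+a_{0,1}$, which has bounded imaginary part. So $|\det\cE|\ge c$, and therefore $\|\cE^{-1}\|\le C\|\cE\|^{m-1}$. The identity $\cE(t,t',\xi)=\cE(t,t_0,\xi)\cE(t',t_0,\xi)^{-1}$ now gives \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{bounded} and \ref{gevrey}]
For compactly supported data, define $U$ by $\widehat U(t,\xi)=\cE(t,t_0,\xi)\widehat U(t_0,\xi)$. Under \eqref{L}, Proposition \ref{upper} bounds $\cE$ polynomially. So $U$ is a solution in $C^\infty$, $\cD'$ or $G^s$ whenever the data lie in that space. If $1<s<1/\kappa$, then \eqref{Lt} holds for some $\theta<1/s$. The same proposition then gives a solution in $G^s$ for data in $G_0^s$, whose Fourier transforms are $O(e^{-c|\xi|^{1/s}})$.

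By Lemma \ref{lemPDE}(i), solutions are unique, and general data can be treated by a locally finite partition of unity. This proves Theorem \ref{bounded} and the first part of Theorem \ref{gevrey}.

Now let the lower order coefficients be smooth. If \eqref{CP} has a solution with values in $\cD'$ for all data in $G_0^s$, then Lemma \ref{lemPDE}(ii) and Proposition \ref{lower} give $\kappa\le1/s$. Together with Proposition \ref{noloss}, this completes the proof of Theorem \ref{gevrey}. Each of (i), (ii) and (iii) in Theorem \ref{main} implies this solvability for every $s>1$. So each implies $\kappa=0$, and hence \eqref{L}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
Assume \eqref{homcond}. In the proof of Proposition \ref{upper} take $\mu=\omega$, and replace $\Pi_J$ by the operator $\pi_J(D_t)$, written with its coefficients on the left. For $j\notin J$ and $l\in J$ we have
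\begin{gather*}
(D_t-\tau_j)\pi_J(D_t)=\pi_{J\cup j}(D_t)-\sum_{l'\in J}(D_t\tau_{l'})\,\pi_{J\setminus l'}(D_t),\\
(\tau_l-\tau_j)\pi_{J\setminus l}=\pi_{(J\setminus l)\cup j}-\pi_J .
\end{gather*}
Also $|D_t\tau_l|\le C\omega|\tau_l-\tau_j|$, and $\pi_J(D_t)v=0$ when $|J|=m$. So \eqref{hyp} holds again. Thus $\cE$ is polynomially bounded, and well-posedness follows as above.

Conversely, assume well-posedness. Fix $(t,\xi)\in\Gamma$ and $j$, and put $f_l=\tau_j-\tau_l$. By Theorem \ref{main} when $|z\xi|\ge1$, and by \eqref{crude} otherwise,
\begin{equation}\label{homz}
|P^{[j,k]}(t,z\xi)|\le C\omega^{-k}\prod_{l=1}^m(|zf_l|+\omega),\qquad z\in\R\setminus0 .
\end{equation}
The coefficient of $z^{m-1-k}$ in $P^{[j,k]}(t,z\xi)$ comes from the terms with $|\alpha|=1$ in \eqref{leib}. It equals
\begin{equation}\label{subcoef}
\frac{1}{2\,k!}\,D_t\tau_j\ \partial_\tau^{k+2}P(t,\tau_j,\xi).
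\end{equation}
If $\tau_j$ has multiplicity $p\ge2$, the right-hand side of \eqref{homz} is $O(|z|^{m-p})$ at infinity. Taking $k=p-2$ gives $\partial_t\tau_j=0$.

If $\tau_j$ is simple, let $d=\min_{l\ne j}|f_l|$ and $F=\prod_{l\ne j}f_l$. Let $e_k$ be the elementary symmetric functions of the numbers $d/f_l$, $l\ne j$. Then $\partial_\tau^{k+2}P(t,\tau_j,\xi)=(k+2)!\,Fd^{-k-1}e_{k+1}$. For $|z|\le\omega/d$, the right-hand side of \eqref{homz} is at most $C\omega^{m-k}d^{1-m}|F|$. So the coefficient \eqref{subcoef} is at most $C\omega d^{-k}|F|$ in modulus. This gives $|e_{k+1}\,\partial_t\tau_j|\le C\omega d$ for $k=0,1$. Since $e_1^2-2e_2=\sum_{l\ne j}(d/f_l)^2\ge1$, one of $|e_1|$ and $|e_2|$ is at least $1/3$. Hence \eqref{homcond} holds.
\end{proof}

\section{Examples and remarks on the Levi condition \eqref{L}}\label{S:ex}

We first compare \eqref{L} with the hypotheses of Garetto and Ruzhansky. Their lower order terms satisfy our bound with a factor $\rho$ to spare.

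\begin{proposition}\label{compare}
Under the hypotheses of Theorem \ref{thmGR}, we have $\|P\|_\omega\le C$ and $\|M-P\|_\omega\le C\rho$ on $\Gamma\cap\{|\xi|\ge1\}$. In particular, \eqref{L} holds.
\end{proposition}

\begin{proof}
Theorem \ref{thmGR} applies to $P$ itself, so $\|P\|_\omega\le C$ by Theorem \ref{main}. From the definition of $Q$ we have $q_{mm}=m$ and $\partial_\tau P=\sum_jq_{jm}\lara{\xi}^{m-j}\tau^{j-1}$. Therefore \eqref{GR2} with $i=m$ gives
\begin{equation}\label{GRform}
P-M=\frac{\overline{b_m}}{m}\,\partial_\tau P+R,\qquad R=\sum_{j=1}^mO(\Delta)\lara{\xi}^{m-j}\tau^{j-1},
\end{equation}
where $b_m=a_{0,1}$ is bounded.

The operator with symbol $\partial_\tau P$ is $i[P,t]$, and multiplication by $t$ commutes with the conjugation in \eqref{conj}. Hence $(\partial_\tau P)^{[j,k]}=(k+1)P^{[j,k+1]}$, and $\|\partial_\tau P\|_\omega\le m\rho\|P\|_\omega$. Finally, $\Delta\le C\prod_{l\ne j}(|\tau_j-\tau_l|/|\xi|)$ for each $j$. By \eqref{leib} and \eqref{der},
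\[
\omega^k|R^{[j,k]}|\le C\Delta\,(|\xi|+\omega)^{m-1}\le C\prod_{l\ne j}(|\tau_j-\tau_l|+\omega).
\]
So $\|R\|_\omega\le C\rho$.
\end{proof}

The next example shows that neither \eqref{GR1} nor \eqref{GR2} is necessary, whatever the order.

\begin{example}
Let $n=m\ge2$, $[a,b]=[0,1]$ and $P=\prod_{j=1}^m(\tau-t^j\xi_j)$. All $m$ roots $\tau_j=t^j\xi_j$ meet at $t=0$, so $\rho\le t$. For $l\ne j$ and $f=\tau_j-\tau_l$ we have $(j-l)\tau_j=t\partial_tf-lf$. By \eqref{der},
\[
\rho|\partial_t\tau_j|=j\rho|\tau_j|/t\le C(\rho|\partial_tf|+|f|)\le C|f| .
\]
By Corollary \ref{hom} and Theorem \ref{main}, $P$ satisfies \eqref{L}. Now let
\[
M=P(t,D_t,D_x)+c(t)(D_{x_1}-tD_{x_2})(D_t-t^3D_{x_3})\cdots(D_t-t^mD_{x_m}),
\]
where $c$ is bounded and measurable. Then $M-P=c\,t^{-1}(\Pi_{(2,3,\dots,m)}-\Pi_{(1,3,\dots,m)})$. By \eqref{prod}, $M$ satisfies \eqref{L}, and so \eqref{CP} is well-posed in $C^\infty$.

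If $c(0)\neq0$, then \eqref{GR2} fails: by \eqref{GRform} it would force the symbol of $M-P$ to be a multiple of $\tau^{m-1}$ at $t=0$. To see that \eqref{GR1} fails, take $\xi_j=\eta^{m-j}$ with $0<\eta<1$, so that $\tau_j=\eta^m(t/\eta)^j$. Let $t=\eta y_0$, where $y_0$ maximises $\prod_{j<l}(y^j-y^l)^2$ on $[0,1]$. At this point $\partial_t\Delta=0$ and $\widetilde\Delta=\Delta>0$. The roots $\lambda_i$ of $\det(\lambda Q-\partial_tQ)$ are then real, have sum zero, and by scaling are proportional to $1/\eta$. They do not all vanish, since $q_{m-1,m}=-(m-1)\lara{\xi}^{-1}\sum\tau_j$ has non-zero derivative. Hence $|\psi|/\widetilde\Delta=\frac12\sum\lambda_i^2$ is a positive multiple of $\eta^{-2}$.
\end{example}

\begin{example}
Let $m=2$, and let $M_1$ be the part of the symbol which is homogeneous of degree one in $(\tau,\xi)$. Only $k=0$ matters in \eqref{L}, and $M^{[j,0]}=M(t,\tau_j,\xi)+D_t\tau_j$. By \eqref{der} and homogeneity in $\xi$, condition \eqref{L} is equivalent to
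\[
\rho(t,\xi)\,\Bigl|\Bigl(M_1+\frac i2\partial_t\partial_\tau P\Bigr)\Bigl(t,\frac{\tau_1+\tau_2}2,\xi\Bigr)\Bigr|\le C|\tau_1-\tau_2| .
\]
This is a condition on the subprincipal symbol of the type used by Wakabayashi \cite{W1}. For smooth lower order terms, Theorem \ref{main} shows that it is necessary in every dimension, for arbitrary analytic principal coefficients.
\end{example}

\begin{example}
Let $M=D_t^2-t^{2p}D_x^2+t^qD_x$ on $[0,1]$, with integers $0\le q<p-1$. Here $\omega$ is comparable with $1/t$, and \eqref{Lt} reads
\[
t^{q+2}|\xi|\le C\bigl(|\xi|^{2\theta}+t^{p+1}|\xi|^{1+\theta}\bigr).
\]
The worst case is $t^{p+1}=|\xi|^{\theta-1}$, which gives $1/\kappa=(2p-q)/(p-q-1)$. Thus Theorem \ref{gevrey} recovers the index found by Ivrii \cite{Iv}.
\end{example}

\begin{remark}
Like the conditions of \cite{JT,GR}, condition \eqref{L} can be written without the roots when $\Delta(\cdot,\xi)\not\equiv0$. First, for any $\xi\neq0$, let $\delta=\delta_{r(\xi)}(\cdot,\xi)$ and let $N$ be as in Lemma \ref{lemfin}. Then $\omega$ is uniformly comparable with
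\[
\widetilde\omega=1+\sum_{k=1}^N|\partial_t^k\delta/\delta|^{1/k}.
\]
Indeed, Lemma \ref{lemfin} gives $|\delta(\zeta)|\le C|\delta(t)|$ for $|\zeta-t|\le\rho$, so $\widetilde\omega\le C\omega$ by Cauchy's inequalities. Conversely, the polynomial factor $q$ of $\delta$ in that lemma satisfies $|q^{(k)}(t)|\le C\widetilde\omega^k|q(t)|$ for $k\le N$. It therefore has no zero within distance $c/\widetilde\omega$ of $t$, and $\omega\le C\widetilde\omega$.

By \eqref{scale}, condition \eqref{L} is equivalent to the boundedness of
\[
\sum_{j,k}\frac{\widetilde\omega^{2k}\,|M^{[j,k]}|^2}{|P(t,\tau_j+i\widetilde\omega,\xi)|^2}.
\]
For simple roots we have $\partial_t\tau_j=-(\partial_tP/\partial_\tau P)(t,\tau_j,\xi)$, so this sum is a symmetric rational function of the roots. It is thus a rational function of $\widetilde\omega$, of $\xi$, of the real and imaginary parts of the $a_{\nu,j}$, and of finitely many derivatives of the principal coefficients.
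\end{remark}

\end{document}
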